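# Vectorial ∞-eigenvalue problems: a pointwise Euler–Lagrange system for every minimiser, sharp inradius bounds, and the exact $L^p$ rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimise $\|f(D^ku)\|_\infty$ subject to $\|g(u,\dots,D^{k-1}u)\|_\infty=1$, with clamped or hinged boundary conditions. For quasiconvex $f$, Clark–Katzourakis ($k=2$) and Chang–Katzourakis ($k\ge2$) showed that one special minimiser solves a system involving two measures, which are known only as weak limits. We prove that every minimiser solves this system, with no convexity or growth hypothesis. One measure is a Dirac mass, and the other is expressed through $\partial f(D^ku)$. If the critical sublevel set of $f$ is convex, this expression holds pointwise in the domain, even when the measure is singular. We also bound the eigenvalue on both sides by the inradius, with an optimal lower bound for $k=2$. For convex sublevel sets we show that the $L^p$ eigenvalues converge at the optimal rate $(\log p)/p$.

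## 1. Introduction

### 1.1 The problem

Let $n,N,k\ge1$, and let $\Omega\subset\mathbb R^n$ be nonempty, bounded and open. Write $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$, and let $R=\max d$ be the inradius. For $v:\Omega\to\mathbb R^N$ put $Jv=(v,Dv,\dots,D^{k-1}v)$. Let $E$ and $Z$ be the spaces of symmetric tensors in which $D^kv$ and $Jv$ take values. Dots and $|\cdot|$ denote Euclidean products and norms.

We consider two boundary conditions.

- **Clamped:** $\Omega$ is arbitrary, and $\mathcal X=\{v\in W^{k,\infty}(\mathbb R^n;\mathbb R^N): Jv=0\text{ off }\Omega\}$.
- **Hinged:** $k\geq 2$, $\Omega$ is Lipschitz, and $\mathcal X=\{v\in W^{k,\infty}(\Omega;\mathbb R^N): D^jv=0\text{ on }\partial\Omega\text{ for }j\le k-2\}$.

On Lipschitz domains these are the spaces of [CK, ChK]. The test maps are $\mathcal T=\mathcal X\cap C^k(\overline\Omega;\mathbb R^N)$. Set
$$
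F(v)=\operatorname*{ess\,sup}_\Omega f(D^kv),\qquad G(v)=\max_{\overline\Omega}g(Jv),\qquad \Lambda=\inf\{F(v):v\in\mathcal X,\ G(v)=1\}.
$$
A *contact point* of $u$ is a point $x_0\in\overline\Omega$ with $g(Ju(x_0))=1$.

We always assume (A0) below, and we assume (A1) where stated.

**(A0)** The functions $f:E\to[0,\infty)$ and $g:Z\to[0,\infty)$ are continuous and vanish at $0$, and $g$ takes the value $1$. For $X\neq0$, the function $t\mapsto f(tX)$ is strictly increasing and unbounded on $[0,\infty)$.

**(A1)** The function $f$ is $C^1$ on $E\setminus\{0\}$, with $\partial f(X)\cdot X>0$ there. The function $g$ is $C^1$ near $\{g=1\}$, with $\partial g(z)\cdot z>0$ on $\{g=1\}$.

For $\lambda>0$ the set $K_\lambda=\{f\le\lambda\}$ is a closed star-shaped neighbourhood of $0$. It contains no ray, so it is compact.

### 1.2 Known results

The best general result I know is that of Clark and Katzourakis [CK] for $k=2$, extended to all $k\geq2$ by Chang and Katzourakis [ChK]. They assume that $\Omega$ is Lipschitz, that $f,g\in C^1$, that $f$ is Morrey $k$-quasiconvex with power growth, that $g$ is coercive, and that $\partial f(X)\cdot X\asymp f(X)>0$ and $\partial g(z)\cdot z\asymp g(z)>0$ away from $0$. These hypotheses imply (A0) and (A1).

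They obtain one minimiser $u$, as a limit of $L^p$ minimisers, and measures $M,\nu$ on $\overline\Omega$, as weak* limits, such that
$$
\int_{\overline\Omega}D^k\phi\cdot dM=\Lambda\int_{\overline\Omega}\partial g(Ju)\cdot J\phi\,d\nu\qquad\text{for all }\phi\in\mathcal T. \tag{1}
$$
Their theorems leave three things open.

- They give no formula for $M$ in terms of $D^ku$. This matters, because by Hahn–Banach (1) can be solved for $M$ whatever $u$ and $\nu$ are.
- Their lower bounds for $\Lambda$ involve the diameter or Poincaré constants, and may vanish. The upper bound in [CK] needs a $C^2$ boundary and involves its curvatures. The main theorem of [ChK] has no upper bound.
- They give no rate of convergence as $p\to\infty$.

More is known in special cases. For $k=N=1$ and Euclidean norms, $\Lambda=1/R$ [JLM], and Bungert and Korolev [BK] characterise eigenfunctions by duality. For $k=1$, quadratic $f$ and homogeneous $g$, Katzourakis [K22] identifies $M$ for the special minimiser, through subsequential limits of smoothed gradients. Katzourakis and Moser [KM], extending Evans and Yu [EY], obtain an identification by $L^2$ limits of mollifications for all minimisers of the Dirichlet problem for $\|Du\|_\infty$. The scalar eigenvalue problem for $\|\Delta u\|_\infty$ is treated in [KP].

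### 1.3 New results

Under (A1), define
$$
\mathbf n(X)=\frac{\partial f(X)}{\partial f(X)\cdot X}\quad(X\ne0),\qquad \mathbf n(0)=0 .
$$
For $u\in\mathcal X$, let $\Gamma(u)$ be the set of $(x,X)\in\overline\Omega\times E$ such that $f(X)=F(u)$ and
$$
\big|\{y\in\Omega:|y-x|<r,\ |D^ku(y)-X|<r\}\big|>0\quad\text{for all }r>0 .
$$
Thus $\Gamma(u)$ is the compact part of the essential graph of $D^ku$ on which $f$ is maximal.

**Theorem 1 (the Euler–Lagrange system).**

**(a)** We have $0<\Lambda<\infty$. A minimiser exists if $K_\Lambda=\{h\le0\}$ for some continuous Morrey $k$-quasiconvex $h$. In particular, one exists if $K_\Lambda$ is convex or $f$ is quasiconvex.

In (b) and (c), assume (A1). Let $u$ be **any** minimiser and $x_0$ **any** of its contact points. Put $z_0=Ju(x_0)$ and
$$
\ell(\phi)=\frac{\partial g(z_0)\cdot J\phi(x_0)}{\partial g(z_0)\cdot z_0}.
$$

**(b)** With no convexity assumption, there is a probability measure $\sigma$ on $\Gamma(u)$ such that
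$$
\int \mathbf n(X)\cdot D^k\phi(x)\,d\sigma(x,X)=\ell(\phi)\qquad\text{for all }\phi\in\mathcal T. \tag{2}
$$
Disintegrate $\sigma=\mu(dx)\,\sigma_x(dX)$ and put $\theta(x)=\int\mathbf n\,d\sigma_x$. Then (1) holds with
$$
\nu=\delta_{x_0},\qquad M=\Lambda\,(\partial g(z_0)\cdot z_0)\,\theta\mu .
$$
In the clamped case, $\mu(\partial\Omega)=0$.

**(c)** If $K_\Lambda$ is convex, then for $\mu$-a.e. $x\in\Omega$ the following Lebesgue approximate limits exist:
$$
\operatorname*{ap\,lim}_{y\to x}f(D^ku(y))=\Lambda,\qquad \operatorname*{ap\,lim}_{y\to x}\mathbf n(D^ku(y))=\theta(x). \tag{3}
$$
If $K_\Lambda$ is strictly convex, then $\mu$-a.e. $x\in\Omega$ is a Lebesgue point of $D^ku$ and a point of differentiability of $D^{k-1}u$, and $\theta(x)=\mathbf n(D^ku(x))$.

**(d)** Assume (A1). Let $u\in\mathcal X$ be any map with $G(u)=1$ and $K_{F(u)}$ convex. Let $x_0$ be a contact point, and define $\ell$ as above. In the hinged case assume $\partial\Omega\in C^{k+1}$. Then a probability measure on $\Gamma(u)$ satisfying (2) exists if and only if $u$ maximises $\ell$ over $\{v\in\mathcal X:F(v)\le F(u)\}$.

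For example, take the clamped problem with $K_\Lambda$ strictly convex, on any bounded open set. Then every minimiser satisfies
$$
\int_\Omega\frac{\partial f(D^ku)\cdot D^k\phi}{\partial f(D^ku)\cdot D^ku}\,d\mu=\ell(\phi),\qquad f(D^ku)=\Lambda\quad\mu\text{-a.e.},\qquad\mu(\Omega)=1,
$$
where $D^ku$ is the classical pointwise derivative. This does not follow from Rademacher's theorem: in Example 5, $\mu$ is necessarily carried by a segment.

For $k=2$ let $\|X\|=\max_{|\xi|=1}|X[\xi,\xi]|$, so that $\|X\|\le|X|$. Put
$$
b=1\ \text{(hinged)},\qquad b=\tfrac12\ \text{(clamped)}.
$$

**Theorem 2 (inradius bounds).**

**(a)** Write $z=(z^0,\dots,z^{k-1})\in Z$, and let $\tau=\min_{g(z)=1}\max_{j}R^{j-k}|z^j|$. There are $c,C>0$, depending only on $n,N,k$, such that
$$
0<\min_{|X|=c\tau}f(X)\le\Lambda\le\max_{|X|=C\tau}f(X).
$$

**(b)** If $k=2$, then $\Lambda\ge\min_{\|X\|=a_*}f(X)$, where
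$$
a_*=\min_{g(\eta,P)=1}\ \max_{e\in\mathbb R^N,\,|e|=1}\frac{|e\cdot\eta|+\sqrt{|e\cdot\eta|^2+bR^2|e^{T}P|^2}}{bR^2}.
$$

**(c)** Let $N=1$ and $n\ge2$. The bound in (b) is optimal for every $g$ and every $R$. Precisely, equality holds on a Lipschitz domain of inradius $R$ in each of these cases:

1. hinged, $f=\Phi(\|X\|)$, on a ball;
2. hinged, $f=\Phi(|X|)$, on a suitable smooth convex domain;
3. clamped, $f=\Phi(\|X\|)$, on a ball or a union of two balls.

For instance, if $k=2$, $f=|X|^2$ and $g=|\eta|^2+|P|^2$, then (a) gives $\Lambda\asymp(R^2+R^4)^{-1}$ uniformly over all domains. At fixed inradius, the lower bound of [CK] tends to zero as the diameter grows.

Let $\|\cdot\|_p$ be the $L^p$ norm for normalised Lebesgue measure on $\Omega$. Suppose that $f(X)\ge c|X|^\alpha-C$ for some $\alpha,c,C>0$. For large $p$, let $L_p$ be the infimum of $\|f(D^kv)\|_p$ over all $v\in W^{k,\alpha p}(\Omega;\mathbb R^N)$ that satisfy the boundary conditions and $\|g(Jv)\|_p=1$. The eigenvalues $\Lambda_p$ of [CK, ChK] are shown there to satisfy $C^{-1/p}L_p\le\Lambda_p\le C^{1/p}L_p$. So (a) and (b) below also hold for $\Lambda_p$.

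**Theorem 3 ($L^p$ approximation).**

**(a)** Assume (A1), the lower growth bound above, and that $K_\Lambda$ is convex. Let $\partial\Omega$ be Lipschitz in the clamped case and $C^{k+1}$ in the hinged case. Then for large $p$,
$$
|L_p-\Lambda|\le C\,\frac{\log p}{p}.
$$

**(b)** This rate is optimal. For $k=2$, $n\ge2$ and either boundary condition, there are data satisfying the hypotheses of (a) and of [CK] for which $L_p-\Lambda\ge c(\log p)/p$ for large $p$, with $c>0$.

**(c)** Assume the hypotheses of [CK] or [ChK], and that all sublevel sets of $f$ are convex. Let $u,M,\nu$ be the limits constructed there. Then $\nu$ is a probability measure on the contact set of $u$. Moreover $M=\theta\mu$ for a nonzero finite measure $\mu\geq0$, and the conclusions of Theorem 1(c) hold for $\mu$ and $\theta$. In the clamped case, $\mu(\partial\Omega)=0$.

**Scope.** Theorem 1(a),(b) and Theorem 2(a) apply to all data allowed in [CK, ChK]. The pointwise identity (3) and the two-sided rate use convexity of a sublevel set, and I do not claim them for general quasiconvex $f$. In the hinged case, any part of $\mu$ on $\partial\Omega$ is described by (2) only.

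**Credit for methods.** Finitely additive multipliers for $L^\infty$ constraints go back to Dubovitskii and Milyutin [DM]. One-sided derivatives of supremal functionals are studied in [K26], and duality for convex Hessian constraints in [BF]. Testing a limit equation with mollifications of $u$ is done in [EY, K22, KM]. Here a summable error estimate turns that argument into a pointwise statement.

## 2. Eigenvalue bounds and existence

We repeatedly use the implication
$$
v\in\mathcal X,\quad G(v)\ge1\quad\Longrightarrow\quad F(v)\ge\Lambda. \tag{4}
$$
Indeed, $G(tv)=1$ for some $t\in(0,1]$, and $F(tv)\le F(v)$.

**Lemma 4.** Let $w\in C^1(\overline\Omega)\cap W^{2,\infty}(\Omega)$ be scalar, with $w=0$ on $\partial\Omega$ and $\|D^2w\|\le a$ a.e., where $a>0$. Then
$$
2a|w|+|Dw|^2\le a^2R^2\quad\text{on }\overline\Omega .
$$
If also $Dw=0$ on $\partial\Omega$, the right side can be replaced by $a^2R^2/2$.

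*Proof.* The gradient $Dw$ is $a$-Lipschitz along segments in $\Omega$.

Let $x\in\Omega$ and $P=Dw(x)$. Changing sign, assume $w(x)\ge0$. If $P\neq0$, then for $0<t\le1$, up to the first exit from $\Omega$,
$$
w(x+tP/a)\ge w(x)+(t-t^2/2)|P|^2/a>0 .
$$
So this segment does not reach $\partial\Omega$. Taking $t=1$ gives
$$
|w(x)|+|P|^2/(2a)\le\max|w|,
$$
which is trivial if $P=0$.

Let $y\in\Omega$ maximise $|w|$, so that $Dw(y)=0$. Join $y$ to a nearest boundary point. At distance $t$ from $y$ along this segment, $|Dw|\le at$. Hence $\max|w|\le aR^2/2$. If $Dw=0$ on $\partial\Omega$, then $|Dw|\le a\min\{t,d(y)-t\}$, and so $\max|w|\le aR^2/4$. ∎

The first step is Landau's classical argument. The constant $R^2/4$ is familiar from optimal recovery [BBS].

**Proof of Theorem 2(a).** Let $v\in\mathcal X$. In the clamped case, $D^kv=0$ a.e. off $\Omega$, and Taylor's formula at a nearest boundary point gives
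$$
|D^jv|\le C d^{\,k-j}\|D^kv\|_\infty\qquad(j<k). \tag{5}
$$
In the hinged case, Lemma 4 applied to the components of $D^{k-2}v$ gives $|D^{k-1}v|\le CR\|D^kv\|_\infty$. We then integrate from a nearest boundary point. So in both cases
$$
|D^jv|\le C R^{k-j}\|D^kv\|_\infty\qquad(j<k), \tag{6}
$$
with $C=C(n,N,k)$.

The set $\{g=1\}$ is closed, nonempty and omits $0$, so $\tau$ is attained and positive. If $G(v)=1$, then (6) at a contact point gives $\|D^kv\|_\infty\ge c\tau$. The essential range of $D^kv$ therefore contains some $X$ with $|X|\ge c\tau$, and $F(v)\ge f(X)$. Radial monotonicity gives the lower bound.

For the upper bound, take $z$ attaining $\tau$ and a ball $B_R(x_1)\subset\Omega$. Let $\pi$ be the polynomial of degree less than $k$ with $J\pi(x_1)=z$. On this ball, $|D^j\pi|\le C\tau R^{k-j}$. Fix $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $0$, and put $v(x)=\zeta((x-x_1)/R)\,\pi(x)$. Then $v\in\mathcal X$, $G(v)\ge1$ and $|D^kv|\le C\tau$. Apply (4). ∎

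**Proof of Theorem 1(a).** Theorem 2(a) gives $0<\Lambda<\infty$. By (6), a minimising sequence $v_i$ is bounded in $W^{k,\infty}$. A subsequence converges weakly* and in $C^{k-1}(\overline\Omega)$ to some $u\in\mathcal X$ with $G(u)=1$.

The function $h^+=\max\{h,0\}$ is quasiconvex. Since $\max_{K_\lambda}h^+\to0$ as $\lambda\downarrow\Lambda$, we have $\|h^+(D^kv_i)\|_\infty\to0$. By Meyers' theorem [M], the integral over a ball of a continuous $k$-quasiconvex function of $D^kv$ is sequentially weakly* lower semicontinuous on $W^{k,\infty}$. Hence $h^+(D^ku)=0$ a.e. in $\Omega$, that is, $F(u)\le\Lambda$.

For the two special cases, take $h=\operatorname{dist}(\cdot,K_\Lambda)$ and $h=f-\Lambda$. ∎

**Proof of Theorem 2(b).** Let $G(v)=1$ and $a=\operatorname{ess\,sup}\|D^2v\|$, which is positive by (6). Let $(\eta,P)$ be the value of $Jv$ at a contact point. Lemma 4 applied to $e\cdot v$ gives
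$$
2a|e\cdot\eta|+|e^TP|^2\le ba^2R^2
$$
for every unit vector $e$. Solving for $a$ gives $a\ge a_*$. Conclude as in (a). ∎

The next example will be used three times.

**Example 5.** Let $k=2$, $N=1$ and $n\ge2$. Define a profile $\omega$ on $[-1,1]$. In the hinged case let $\omega(t)=(1-t^2)/2$. In the clamped case let
$$
\omega(t)=\tfrac14-\tfrac12t^2\quad(|t|\le\tfrac12),\qquad \omega(t)=\tfrac12(1-|t|)^2\quad(\tfrac12\le|t|\le1).
$$
In both cases $\omega(0)=b/2$, $\ 0\le\omega(t)\le\omega(0)(1-t^2)$, $\ |\omega'|\le1$ and $|\omega''|=1$ a.e.

Write $x=(x',x_n)$ and $\psi(y)=(1-|y|^4)_+^3$, and set
$$
U(x)=\psi(x'/L)\,\omega(x_n).
$$
For $|y|\le1$ we have $\psi^2\le1-|y|^4$ and $|D\psi|^2+|D^2\psi|^2\le C|y|^4$. So for a large $L=L(n)$,
$$
|D^2U|^2\le\psi^2+2L^{-2}|D\psi|^2+L^{-4}|D^2\psi|^2\le1-\tfrac12|x'/L|^4\qquad(|x'|\le L), \tag{7}
$$
while $U=0$ for $|x'|\ge L$. Fix a smooth bounded convex domain $\Omega_0$ with
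$$
\{|x'|<L,\ |x_n|<1\}\subset\Omega_0\subset\{|x_n|<1\}.
$$
Its inradius is $1$, and $U$ satisfies the boundary conditions on it.

Now take $f=|X|^2$ and, for small $\beta>0$,
$$
g(\eta,P)=\eta^2+\frac{(\beta^2|P|^2-\eta^2)_+^2}{\beta^2|P|^2},
$$
where the fraction is $0$ if $P=0$. This $g$ is $C^1$, 2-homogeneous and positive away from $0$, so the hypotheses of [CK] hold. Also
$$
\eta^2\le g\le\max\{\eta^2,\beta^2|P|^2\}.
$$
Thus $g=1$ forces $|\eta|\ge1$ or $|P|\ge1/\beta$. For small $\beta$ it follows that $a_*=2/b=1/\omega(0)$ and $G(U/\omega(0))=1$. By Theorem 2(b) and (7),
$$
\Lambda=\omega(0)^{-2},
$$
and $U/\omega(0)$ is a minimiser. By (7), any measure $\mu$ as in Theorem 1(b) for this minimiser is carried by the segment $\{x'=0\}$.

**Proof of Theorem 2(c).** Let $a=a_*$, and let $(\eta,P)$ attain the minimum defining it. Then
$$
g(\eta,P)=1,\qquad 2a|\eta|+|P|^2=ba^2R^2 .
$$
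In all three cases the lower bound equals $\Phi(a)$. By (4), it suffices to find $v\in\mathcal X$ such that $Jv$ takes the value $(\eta,P)$ and the relevant norm of $D^2v$ is at most $a$.

*Case 1.* On $B_R$ take $v=\pm a(R^2-|x|^2)/2$, with the sign of $\eta$. Evaluate at $x=\mp P/a$.

*Case 2.* Choose coordinates in which $P$ is parallel to the $x_n$-axis. On $R\Omega_0$ take $v=\pm aR^2U(x/R)$, with the hinged profile. Evaluate at the same point and use (7).

*Case 3.* We use Wells' extension theorem [W] (see also [ALM]). It states that values $w_x$ and gradients $P_x$, prescribed on a closed set $S\subset\mathbb R^n$, extend to a function on $\mathbb R^n$ with $a$-Lipschitz gradient provided that
$$
\Big|w_y-w_x-\tfrac12(P_x+P_y)\cdot(y-x)\Big|\le\frac a4|x-y|^2-\frac{|P_x-P_y|^2}{4a}\qquad(x,y\in S).
$$
Put $r_\pm^2=(2|P|^2\pm4a\eta)/a^2$. The larger of these numbers is $R^2$. Let
$$
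\Omega=B_{r_+}(P/a)\cup B_{r_-}(-P/a),
$$
omitting a ball if its $r_\pm^2\le0$. Since $|P|/a<R$, we have $0\in\Omega$. If both balls are present, their boundaries meet orthogonally, so $\Omega$ is Lipschitz.

The inradius of $\Omega$ is $R$. Indeed, a sphere contained in $\Omega$ is connected, so it either lies in one ball or has a point in both. In either case one of the balls contains two antipodal points of the sphere.

Prescribe $(\eta,P)$ at $0$ and $(0,0)$ off $\Omega$. For $x=0$ and $y\notin\Omega$, completing the square turns Wells' condition into $|y\mp P/a|^2\ge r_\pm^2$, which holds. The extension is the required $v$. ∎

## 3. A localisation lemma

For a smooth scalar function $\chi$, write
$$
\mathcal C_\chi v=D^k(\chi v)-\chi D^kv .
$$
This is a linear expression in $Jv$ with smooth coefficients.

We need a logarithmic cut-off. By [S, Ch. VI, §2], there is $\tilde d\in C^\infty(\Omega)$ with $\tilde d\asymp d$ and $|D^j\tilde d|\le C_jd^{1-j}$. Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $L\geq1$ put
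$$
\chi_L=\zeta(-L^{-1}\log\tilde d)\in C_c^\infty(\Omega).
$$
Then $\chi_L=1$ where $\tilde d\ge e^{-L}$, and $|D^j\chi_L|\le CL^{-1}d^{-j}$ for $1\le j\le k$. By (5), for every clamped $v\in\mathcal X$,
$$
\|\mathcal C_{\chi_L}v\|_\infty\le C_v/L,\qquad J(\chi_Lv)\to Jv\ \text{ uniformly as }L\to\infty. \tag{8}
$$

**Lemma 6.** Assume (A1). Let $u\in\mathcal X$, $\lambda=F(u)>0$ and $K=K_\lambda$. Let $\mu\ge0$ be a finite Borel measure on $\overline\Omega$, and let $\theta:\overline\Omega\to E$ be bounded and Borel. Let $\ell$ be a linear functional on $\mathcal X$ with $|\ell(\phi)|\le C\|J\phi\|_\infty$. Suppose that $\mu(\overline\Omega)=\ell(u)$ and
$$
\int\theta\cdot D^k\phi\,d\mu=\ell(\phi)\qquad\text{for }\phi\in C_c^\infty(\Omega;\mathbb R^N), \tag{9}
$$
$$
\int(\chi+\theta\cdot\mathcal C_\chi u)\,d\mu=\ell(\chi u)\qquad\text{for }\chi\in C_c^\infty(\Omega). \tag{10}
$$

1. In the clamped case, $\mu(\partial\Omega)=0$.
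2. Suppose that for $\mu$-a.e. $x$ we have $\theta(x)\cdot Y\le1$ for all $Y\in K$. Then the conclusions of Theorem 1(c) hold, with $\lambda$ in place of $\Lambda$.

*Proof.* For part 1, put $\chi=\chi_L$ in (10) and let $L\to\infty$. By (8) and dominated convergence, $\mu(\Omega)=\ell(u)=\mu(\overline\Omega)$.

For part 2, let $u_\varepsilon=\rho_\varepsilon*u$, where $\rho\geq0$ is a smooth mollifier supported in $\overline{B_1}$ with $\rho\ge c>0$ on $B_{1/2}$. Fix $0\le\chi\in C_c^\infty(\Omega)$. Since $Ju$ is Lipschitz, $|J(u-u_\varepsilon)|\le C\varepsilon$ on $\operatorname{supp}\chi$ for small $\varepsilon$. Subtract (9), with $\phi=\chi u_\varepsilon$, from (10):
$$
\int\chi\,(1-\theta\cdot D^ku_\varepsilon)\,d\mu=\ell\big(\chi(u-u_\varepsilon)\big)-\int\theta\cdot\mathcal C_\chi(u-u_\varepsilon)\,d\mu\le C\varepsilon. \tag{11}
$$
Define
$$
e(x,r)=\frac1{|B_r|}\int_{B_r(x)}\big(1-\theta(x)\cdot D^ku(y)\big)\,dy .
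$$
For $\mu$-a.e. $x$ the integrand is nonnegative, because $D^ku\in K$ a.e. Therefore
$$
0\le e(x,\varepsilon/2)\le C\big(1-\theta(x)\cdot D^ku_\varepsilon(x)\big).
$$
By (11), $\sum_{j\ge j_0}\int\chi(x)\,e(x,2^{-j})\,d\mu(x)<\infty$ for a large $j_0$. Also $e(x,r)\le2^ne(x,2^{-j})$ for $2^{-j-1}<r\le2^{-j}$. Exhausting $\Omega$ by countably many $\chi$, we obtain
$$
\lim_{r\to0}e(x,r)=0\qquad\text{for }\mu\text{-a.e. }x\in\Omega .
$$

Fix such an $x$, and let $\Sigma=\{Y\in K:\theta(x)\cdot Y=1\}$. If $V\supset\Sigma$ is open, then $1-\theta(x)\cdot Y$ has a positive lower bound on the compact set $K\setminus V$. Hence
$$
\{y:D^ku(y)\notin V\}\ \text{ has Lebesgue density }0\text{ at }x. \tag{12}
$$
In particular $\Sigma\ne\emptyset$.

Each $Y\in\Sigma$ maximises a nonzero linear function on $K$, so $f(Y)=\lambda$. By the Lagrange multiplier rule, $\theta(x)$ is a multiple of $\partial f(Y)\neq0$. Since $\theta(x)\cdot Y=1$, we get $\theta(x)=\mathbf n(Y)$. Thus $f=\lambda$ and $\mathbf n=\theta(x)$ on $\Sigma$. Both functions are continuous near $\Sigma$, so (12) gives (3).

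If $K$ is strictly convex, then $\Sigma$ is a single point $Y$. Since $D^ku$ is bounded, (12) shows that $x$ is a Lebesgue point with value $Y$. The maps
$$
y\mapsto r^{-1}\big(D^{k-1}u(x+ry)-D^{k-1}u(x)\big)
$$
are equi-Lipschitz on $B_1$ and vanish at $0$, and their gradients tend to $Y$ in $L^1$. So they converge uniformly to the linear map with gradient $Y$. This is differentiability at $x$. ∎

## 4. Proof of Theorem 1(b) and (c)

Let $u\in\mathcal X$ satisfy $G(u)=1$, let $x_0$ be a contact point, and define $\ell$ as in Theorem 1. Then $\ell(u)=1$. Put $\lambda=F(u)>0$ and $K=K_\lambda$. We use only the following property.

> **(P)** There is no $\psi\in\mathcal X$ such that $\ell(\psi)>0$ and $F(u+t\psi)<\lambda$ for all small $t>0$.

Every minimiser has property (P). Indeed, $\ell(\psi)>0$ implies $g(J(u+t\psi)(x_0))>1$ for small $t>0$, and then (4) applies.

**Step 1: a sublinear majorant.** Let $\tilde{\mathbf n}:E\to E$ be continuous and equal to $\mathbf n$ on $\{f\ge\lambda/2\}$. For $0<\delta<\lambda/2$, the set
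$$
A_\delta=\{x\in\Omega:f(D^ku(x))>\lambda-\delta\}
$$
has positive measure. Define a sublinear functional $S$ on $L^\infty(\Omega)$ and a linear map $T:\mathcal X\to L^\infty(\Omega)$ by
$$
S(w)=\lim_{\delta\downarrow0}\ \operatorname*{ess\,sup}_{A_\delta}w,\qquad T\phi=\tilde{\mathbf n}(D^ku)\cdot D^k\phi .
$$
Note that $Tu=1$ on $A_\delta$. We claim that
$$
\ell(\phi)\le S(T\phi)\qquad\text{for all }\phi\in\mathcal X. \tag{13}
$$

Suppose not. Choose $s$ with $S(T\phi)<s<\ell(\phi)$, and put $\psi=\phi-su$. Then $\ell(\psi)>0>S(T\psi)$. On the compact set $\{\lambda/2\le f\le\lambda\}$, the function $\partial f(X)\cdot X$ has a positive lower bound. So there are $\delta,c>0$ with
$$
\partial f(D^ku)\cdot D^k\psi\le-c\quad\text{a.e. on }A_\delta .
$$
As $t\downarrow0$, we have $f(D^ku+tD^k\psi)\le\lambda-ct+o(t)$ uniformly a.e. on $A_\delta$, because $f$ is $C^1$ near that compact set. Off $A_\delta$, uniform continuity of $f$ on bounded sets gives the bound $\lambda-\delta+o(1)$. Hence $F(u+t\psi)<\lambda$ for small $t>0$, contradicting (P).

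**Step 2: the multiplier.** Applying (13) to $\pm\phi$ shows that $\ell$ vanishes on $\ker T$. Thus $T\phi\mapsto\ell(\phi)$ is a well-defined linear functional on $T\mathcal X$, dominated by $S$. By Hahn–Banach it extends to a linear functional $m\le S$ on $L^\infty(\Omega)$, and
$$
m(T\phi)=\ell(\phi)\qquad\text{for all }\phi\in\mathcal X. \tag{14}
$$
We have $-S(-w)\le m(w)\le S(w)$. So $m$ is positive, $m(1)=1$, and $m(w)=0$ whenever $w=0$ a.e. on some $A_\delta$.

By the Riesz theorem, there is a probability measure $\sigma$ on $\overline\Omega\times K$ with
$$
\int\Psi\,d\sigma=m\big(\Psi(\cdot,D^ku)\big)\qquad\text{for }\Psi\in C(\overline\Omega\times K).
$$
Suppose $(x,X)\in(\overline\Omega\times K)\setminus\Gamma(u)$, and $\Psi$ is supported in a sufficiently small neighbourhood of $(x,X)$. Then $\Psi(\cdot,D^ku)=0$ a.e. on some $A_\delta$. Hence $\sigma$ is carried by $\Gamma(u)$.

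For $\phi\in\mathcal T$, take $\Psi(x,X)=\tilde{\mathbf n}(X)\cdot D^k\phi(x)$. Then (14) becomes (2). Multiplying (2) by $\Lambda\,\partial g(z_0)\cdot z_0$ gives (1).

**Step 3: localisation.** Define $\mu$ and $\theta$ as in the theorem. Then (9) holds, and $\mu(\overline\Omega)=1=\ell(u)$. For $\chi\in C_c^\infty(\Omega)$,
$$
T(\chi u)=\chi+\tilde{\mathbf n}(D^ku)\cdot\mathcal C_\chi u\quad\text{on }A_\delta .
$$
The function $\mathcal C_\chi u$ is continuous, so (14) with $\phi=\chi u$ gives (10). Part 1 of Lemma 6 completes the proof of (b).

Suppose $K$ is convex. If $f(X)=\lambda$ and $Y\in K$, then $f(X+t(Y-X))\le f(X)$ for $0\le t\le1$. Differentiating at $t=0$ gives
$$
\mathbf n(X)\cdot Y\le1. \tag{15}
$$
Integrating against $\sigma_x$ gives $\theta(x)\cdot Y\le1$. Part 2 of Lemma 6 now proves (c). ∎

## 5. Smoothing up to the boundary

The next lemma smooths a map while keeping its boundary conditions. Up to a small error, the new $k$-th derivative is an average of the old one.

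**Lemma 7.** Let $\partial\Omega$ be Lipschitz in the clamped case and $C^{k+1}$ in the hinged case. Put $s=2(n+k)$. Let $v\in W^{k,s}(\Omega;\mathbb R^N)$ satisfy the boundary conditions, with $\|v\|_{W^{k,s}}\le A$.

For small $\delta>0$ there are $v_\delta\in\mathcal T$ and functions $\kappa_x$ on $\Omega$, for $x\in\overline\Omega$, such that $0\le\kappa_x\le C\delta^{-(n+k)}$, $\int_\Omega\kappa_x\le1$, and
$$
|Jv_\delta(x)-Jv(x)|+\Big|D^kv_\delta(x)-\int_\Omega\kappa_xD^kv\Big|\le C\delta^{1/2}\qquad(x\in\overline\Omega). \tag{16}
$$
The constant $C$ and the range of $\delta$ depend only on $\Omega,k,N,A$.

*Proof.* By Morrey's inequality, $Jv$ is bounded in $C^{0,1/2}(\overline\Omega)$. Take a finite smooth partition of unity $(\chi_i)$ near $\overline\Omega$, subordinate to interior balls and boundary charts.

It suffices to construct, near each $\operatorname{supp}\chi_i$, a $C^k$ map $v^i$ that satisfies the boundary conditions and (16) there. Indeed, put $v_\delta=\sum\chi_iv^i$. Since $\sum\mathcal C_{\chi_i}v=0$,
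$$
D^kv_\delta=\sum\chi_iD^kv^i+\sum\mathcal C_{\chi_i}(v^i-v)=\sum\chi_iD^kv^i+O(\delta^{1/2}).
$$
We then take the corresponding convex combination of the kernels.

In an interior ball, use $v^i=\rho_\delta*v$. In a boundary chart, write $\Omega=\{x_n>h(x')\}$ after a rotation.

*Clamped chart.* Extend $v$ by zero, which gives a map in $W^{k,s}(\mathbb R^n)$. Put
$$
v^i(x)=(\rho_\delta*v)\big(x-(2+\operatorname{Lip}h)\,\delta e_n\big).
$$
This map vanishes near the boundary within the chart, and it satisfies (16).

*Hinged chart.* Let $\Theta(x)=(x',x_n-h(x'))$ and $w=v\circ\Theta^{-1}$. Put $\varepsilon=\delta^{k+1}$. Let $\kappa$ be the product of a mollifier at scale $\delta$ in the first $n-1$ variables and a mollifier at scale $\varepsilon$, supported in $(0,\varepsilon)$, in the last. Then $\kappa\le C\delta^{-(n+k)}$. For $y_n\ge0$ define
$$
W(y)=\int\kappa(z-y)\,w(z)\,dz,\qquad Q(y)=\sum_{j=0}^{k-2}\frac{y_n^j}{j!}\,\partial_n^jW(y',0).
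$$
All derivatives of $W-Q$ of order at most $k-2$ vanish on $\{y_n=0\}$. So $v^i=(W-Q)\circ\Theta$ satisfies the boundary conditions.

For $j\le k-2$, the map $\partial_n^jw$ is Lipschitz and vanishes on $\{y_n=0\}$. It is therefore $O(\varepsilon)$ for $0\le y_n\le\varepsilon$. Letting tangential derivatives fall on $\kappa$, we get
$$
\|Q\|_{C^k}\le C\varepsilon\delta^{-k}=C\delta .
$$
Also $JW-Jw=O(\delta^{1/2})$. Hence $Jv^i-Jv=O(\delta^{1/2})$.

The chain rule has the form
$$
D^k(w\circ\Theta)(x)=\mathsf A(y)D^kw(y)+\mathsf B(y)Jw(y),\qquad y=\Theta(x),
$$
with Lipschitz coefficients $\mathsf A,\mathsf B$. Apply it to $W-Q$ and to $w$. This gives
$$
\Big|D^kv^i(x)-\int\kappa(z-y)\,(D^kv)(\Theta^{-1}z)\,dz\Big|\le C\delta^{1/2}+C\delta\int\kappa(z-y)|D^kw(z)|\,dz .
$$
By Jensen's inequality, the last integral is at most $\|\kappa\|_\infty^{1/s}\|D^kw\|_{L^s}\le C\delta^{-1/2}$. Since $\Theta$ preserves volume, (16) follows. ∎

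**Proof of Theorem 1(d).** If $u$ maximises $\ell$ as stated, then (P) holds, and Section 4 produces $\sigma$.

Conversely, suppose $\sigma$ exists. Let $K=K_{F(u)}$, and let $v\in\mathcal X$ satisfy $F(v)\le F(u)$. There are $\phi_i\in\mathcal T$ such that $J\phi_i\to Jv$ and $\operatorname{dist}(D^k\phi_i,K)\to0$ uniformly. In the hinged case they come from Lemma 7. In the clamped case, mollify $\chi_Lv$ and use (8). Both constructions use that $K$ is convex and contains $0$.

By (2) and (15), $\ell(\phi_i)\le1+o(1)$. Hence $\ell(v)\le1=\ell(u)$. ∎

## 6. Proof of Theorem 3

### 6.1 The rate

By (A1), compactness and Taylor's formula, for each bounded set $B\subset Z$ there is $c>0$ such that
$$
g((1+t)z')\ge1+ct\quad\text{whenever } z\in B,\ \ g(z)=1,\ \ 0<t<c,\ \ |z'-z|\le ct. \tag{17}
$$

Let $\gamma$ be the Minkowski gauge of $K=K_\Lambda$. It is sublinear and Lipschitz, and $\{\gamma=1\}=\{f=\Lambda\}$. The derivative $\partial f$ is bounded on $\{1/2\le\gamma\le2\}$. Arguing along rays, we find $C_0\ge2\Lambda$ such that
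$$
f((1+t)X)\le\Lambda+C_0t,\qquad \Lambda-f(X)\le C_0(1-\gamma(X))\qquad(X\in K,\ 0\le t\le1). \tag{18}
$$

*Upper bound.* Let $u$ be a minimiser, which exists by Theorem 1(a), and let $x_0$ be a contact point. The map $Ju$ is Lipschitz, and $|\Omega\cap B_r(x_0)|\ge cr^n$ for small $r$. So (17) gives, for small $t>0$,
$$
\|g((1+t)Ju)\|_p\ge(1+ct)(c't^n)^{1/p}.
$$
Take $t=A(\log p)/p$ with $A$ a large constant. The right side is then at least $1$ for large $p$. Hence $t'u$ is admissible for $L_p$ for some $t'\in(0,1+t]$. By (18),
$$
L_p\le F((1+t)u)\le\Lambda+C_0A\frac{\log p}p .
$$

*Lower bound.* Let $v$ be admissible for $L_p$, and put $\lambda=\|f(D^kv)\|_p>0$. We must show $\lambda\ge\Lambda-C(\log p)/p$, so we may assume $\lambda\le\Lambda$. Since $\max g(Jv)\ge1$, we can multiply $v$ by a number in $(0,1]$ to arrange
$$
\max g(Jv)=1,\qquad\|f(D^kv)\|_p\le\lambda .
$$

Let $s=2(n+k)$ and $\alpha p\ge s$. The growth bound gives $\|D^kv\|_{s}\le C$. The Poincaré and Poincaré–Wirtinger inequalities then give $\|v\|_{W^{k,s}}\le C$. Here we use that, in the hinged case, $D^{k-1}v$ has mean zero on each component of $\Omega$. These constants do not depend on $p$ or $v$.

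Put $\lambda'=\lambda\,p^{(2s+2)/p}$. We claim that
$$
\lambda'\ge\Lambda-C/p. \tag{19}
$$
We may assume $\lambda'<\Lambda$. By Chebyshev's inequality, the set $\mathcal B=\{f(D^kv)>\lambda'\}$ has measure at most $|\Omega|\,p^{-2s-2}$. By Cauchy–Schwarz,
$$
\int_{\mathcal B}|D^kv|\le Cp^{-s-1}.
$$
Off $\mathcal B$, (18) gives $\gamma(D^kv)\le1-(\Lambda-\lambda')/C_0$, and this bound is positive.

Apply Lemma 7 with $\delta=p^{-2}$, so that $\kappa_x\le Cp^s$. By sublinearity of $\gamma$,
$$
\gamma(D^kv_\delta(x))\le\int_\Omega\kappa_x\,\gamma(D^kv)+\frac Cp\le1-\frac{\Lambda-\lambda'}{C_0}+\frac {C'}p .
$$
Also $|Jv_\delta-Jv|\le C/p$. By (17), $G((1+C_1/p)v_\delta)\ge1$ for a suitable constant $C_1$ and large $p$. Then (4) gives
$$
(1+C_1/p)\max_{\overline\Omega}\gamma(D^kv_\delta)\ge1 .
$$
The last two displays prove (19). Therefore
$$
\lambda\ge(\Lambda-C/p)\,p^{-(2s+2)/p}\ge\Lambda-C'\frac{\log p}{p}.\qquad∎
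$$

### 6.2 Optimality of the rate

Use the data of Example 5, for which $\Lambda=\omega(0)^{-2}$. Put $r=2p$.

For $y,t\in[-1,1]$, let $H(y,t)$ be $\frac12|y-t|$ minus its affine interpolant in $t$ at the two points $t=\pm b$. If $w\in W^{2,r}(-1,1)$ satisfies the boundary conditions, integration by parts gives
$$
w(y)=\int_{-1}^1H(y,t)\,w''(t)\,dt .
$$
The kernel $H$ is bounded. By convexity, $H\le0$ for $|t|<b$ and $H\ge0$ for $|t|>b$. Thus $H(y,t)\,\omega''(t)=|H(y,t)|$, and so $\int|H(y,t)|\,dt=\omega(y)$. Hölder's inequality gives
$$
|w(y)|^r\le C\,\omega(y)^{r-1}\int_{-1}^1|w''|^r .
$$
Since $\omega(y)\le\omega(0)(1-y^2)$, integration in $y$ yields
$$
\int|w|^r\le Cr^{-1/2}\,\omega(0)^r\int|w''|^r ,
$$
with $C$ independent of $r$. By scaling, this also holds on shorter intervals.

Let $v$ be admissible for $L_p$. Apply the last inequality on almost every section of $\Omega_0$ parallel to the $x_n$-axis. For $p\ge n$ we also have $\|Dv\|_\infty\le C_2\|D^2v\|_{2p}$, with $C_2$ depending only on $\Omega_0$. Hence
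$$
1=\|g(Jv)\|_p^p\le\|v\|_{2p}^{2p}+\beta^{2p}\|Dv\|_\infty^{2p}\le\Big(Cp^{-1/2}\omega(0)^{2p}+(C_2\beta)^{2p}\Big)\|f(D^2v)\|_p^p .
$$
Choose $\beta$ so small that also $C_2\beta<\omega(0)$. Then
$$
L_p\ge\Lambda\,\big(p^{1/2}/C\big)^{1/p}\ge\Lambda\Big(1+\frac{\log p}{2p}-\frac {C'}p\Big).\qquad∎
$$

### 6.3 The limit measures

The main theorems of [CK, ChK] provide maps $u_p$ with $\|g(Ju_p)\|_p=1$, numbers $\Lambda_p$, and measures
$$
M_p=\Big(\frac{f(D^ku_p)}{\Lambda_p}\Big)^{p-1}\partial f(D^ku_p)\,\frac{dx}{|\Omega|},\qquad \nu_p=g(Ju_p)^{p-1}\frac{dx}{|\Omega|}.
$$
These satisfy
$$
\int D^k\phi\cdot dM_p=\Lambda_p\int\partial g(Ju_p)\cdot J\phi\,d\nu_p \tag{20}
$$
for all $\phi\in W^{k,\alpha p}$ obeying the boundary conditions. Along a sequence $p\to\infty$, we have $Ju_p\to Ju$ uniformly, where $u$ is a minimiser. Along the same sequence, $\Lambda_p\to\Lambda$, $M_p\overset*\rightharpoonup M$ and $\nu_p\overset*\rightharpoonup\nu$.

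The density of $\nu_p$ tends to zero locally uniformly on the relatively open set $\{g(Ju)<1\}\subset\overline\Omega$. Also $\int g(Ju_p)\,d\nu_p=1$. So $\nu$ is a probability measure on the contact set. Put
$$
\ell(\phi)=\Lambda\int\partial g(Ju)\cdot J\phi\,d\nu .
$$
Then $\ell(u)>0$.

Let $\mu_p=D^ku_p\cdot M_p$, a nonnegative measure. Taking $\phi=u_p$ in (20) gives $\mu_p(\overline\Omega)\to\ell(u)$. Along a subsequence, $\mu_p\overset*\rightharpoonup\mu$ with $\mu(\overline\Omega)=\ell(u)$.

Fix $Y$ with $f(Y)<\Lambda$. Where $f(D^ku_p)>f(Y)$, inequality (15) gives $Y\cdot M_p\le\mu_p$. Elsewhere the density of $M_p$ is at most $C(f(Y)/\Lambda_p)^{p-1}$ in norm, which tends to $0$. Hence $Y\cdot M\le\mu$. By continuity this holds for all $Y\in K_\Lambda$.

Since $K_\Lambda$ is a neighbourhood of $0$, it follows that $M=\theta\mu$ with $\theta$ bounded. Using a countable dense subset of $K_\Lambda$, we see that for $\mu$-a.e. $x$,
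$$
\theta(x)\cdot Y\le1\qquad\text{for all }Y\in K_\Lambda .
$$

Passing to the limit in (20) gives (9). Taking $\phi=\chi u_p$ in (20) gives
$$
\int\chi\,d\mu_p+\int\mathcal C_\chi u_p\cdot dM_p=\Lambda_p\int\partial g(Ju_p)\cdot J(\chi u_p)\,d\nu_p .
$$
Since $\mathcal C_\chi u_p\to\mathcal C_\chi u$ uniformly, the limit is (10). Lemma 6 now gives the remaining assertions of Theorem 3(c). ∎
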